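\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cornonumber}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\wt}{\widetilde}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\PSO}{{\rm PSO}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\SSpin}{{\rm SSpin}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\sect}[1]{\vskip 3mm\noindent{\bf #1}}

\begin{document}

\title[Group varieties in arbitrary characteristic]
{Rigidity and factorization of group varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of any characteristic, the underlying variety of a reductive group determines its root system, and that of a simple group determines the group. We classify direct products of simple groups up to isomorphism of varieties. We also prove that the variety of a simple group is a nontrivial product exactly when the group has type ${\sf D}_4$.
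\end{abstract}

\maketitle

\sect{1.\;Introduction.}
This paper is about recovering a reductive algebraic group from its underlying variety. In characteristic zero, V.\,L.\;Popov \cite[Sects.\;5, 8]{P} proved that the variety determines the Lie algebra and carries only finitely many group structures up to isomorphism. He also proved that the structure is unique if the group is simple, or semisimple and simply connected. His proofs rest on theorems of H.\;Scheerer \cite{Sc} and of P.\;Baum and W.\;Browder \cite{BB} on the homotopy types of compact Lie groups; see also \cite{HK}, \cite{Bk}. Non-isomorphic groups with isomorphic varieties or manifolds are constructed in \cite{BB}, \cite[Sects.\;2, 6, 7]{P}, and \cite{Go}.

We strengthen these results in three directions, corresponding to Questions 3, 1, and 4 of \cite[Sect.\;9]{P}.

First, we remove the restriction on the characteristic. By Theorem \ref{root}, the variety of any connected algebraic group determines its root system. By Theorem \ref{rigid}, the finiteness and uniqueness theorems hold in every characteristic. The root system has to replace the Lie algebra here: in characteristic $p$, the groups $\GL_p$ and $\SL_p\times\Gm$ have isomorphic varieties, but the centers of their Lie algebras have different dimensions.

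Second, we pass from one simple group to arbitrary direct products of simple groups. Theorem \ref{class} shows that all coincidences between their varieties follow from one family of relations in type ${\sf A}$ and three relations coming from octonions. Together with Theorems \ref{root} and \ref{isot}, this classifies the varieties of the reductive groups whose derived group is a direct product of isotypic groups. We do not obtain a classification of the varieties of all reductive groups; Section 8 exhibits an additional phenomenon that it would have to account for.

Third, we answer N.\,L.\;Gordeev's question whether the variety of a simple group can be a product of two varieties of positive dimension. By Theorem \ref{gord}, this happens precisely in type ${\sf D}_4$. The existence part is an algebraic form of the classical splitting ${\sf SO}_8\approx S^7\times{\sf SO}_7$, and the main point is the converse. Theorem \ref{dims} finds all dimensions of direct factors of the varieties of semisimple groups. Dimensions $1$ and $2$ were excluded in characteristic zero in \cite[Sect.\;3]{P}.

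As far as we know, the results of the second and third kinds are new over $\mathbb C$ as well. Our main tool is the group $K_1$ of the simply connected cover, computed by M.\;Levine \cite{Le}, together with its Adams operations. Its topological counterpart goes back to L.\;Hodgkin \cite{Ho}, and the Adams operations on it have been much studied in homotopy theory; see \cite{Da}. This invariant does not depend on the characteristic, so it can be localized at every prime, including the characteristic itself.

\vskip 2mm
{\it Conventions and notation.}
\begin{itemize}
\item $k$ is an algebraically closed field of arbitrary characteristic. Algebraic groups are smooth. Reductive and semisimple groups are connected. Centers, kernels, and quotients are scheme-theoretic.
\item A group is {\it simple} if it is semisimple with irreducible root system. The classical types are ${\sf A}_n$ $(n\geqslant1)$, ${\sf B}_n$ $(n\geqslant3)$, ${\sf C}_n$ $(n\geqslant2)$, ${\sf D}_n$ $(n\geqslant4)$. A semisimple group is {\it isotypic} if all components of its root system have the same type.
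\item $G\approx G'$ means that the underlying varieties are isomorphic. A morphism of varieties between groups is {\it pointed} if it preserves the unit element.
\item For semisimple $G$, we write $G=\wt G/C_G$, where $\wt G$ is simply connected and $C_G$ is a central subgroup scheme. $\SSpin_{4m}$ is the half-spin group.
\item $\ell$ is a prime, allowed to equal ${\rm char}(k)$ unless the contrary is stated. We put $M_\ell:=M\otimes\Z_\ell$, and $v_2$ is the $2$-adic valuation.
\end{itemize}

\sect{2.\;A lattice determined by the underlying variety.}
A {\it graded lattice} is a free module $M$ of finite rank over $\Z$ or $\Z_\ell$ together with a grading of the vector space $M\otimes\Q$. The module $M$ itself need not be graded. The {\it degrees} of $M$ are those of $M\otimes\Q$, counted with multiplicities. Morphisms and direct decompositions must respect the grading. We write $\Z(d)$ and $\Z_\ell(d)$ for the lattices of rank one and degree $d$.

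We use the Krull--Schmidt theorem in the following form. In a $\Z_\ell$-linear additive category with finitely generated Hom modules and split idempotents, every object is a sum of indecomposable objects, unique up to isomorphism and order. This applies to graded lattices over $\Z_\ell$.

Let $\Phi$ be a reduced root system with weight lattice ${\sf X}$ and Weyl group $W$. The ring $R:=\Z[{\sf X}]^W$ is the representation ring of the corresponding simply connected group. It is a polynomial ring in the characters of the fundamental Weyl modules. Let $I$ be the kernel of $\dim\colon R\to\Z$, and put
$$P=P(\Phi):=I/I^2.$$
For $V\in R$, let $[V]\in P$ be the class of $V-\dim V$. The classes of the fundamental modules form a basis of $P$. The Adams operations $\psi^m(e^\lambda):=e^{m\lambda}$, $m\in\Z$, act on $R$ and on $P$.

Let $J$ be the ideal of elements of positive degree in $\Sym({\sf X}\otimes\Q)^W$. The substitution $e^\lambda\mapsto\sum\lambda^d/d!$ gives a map $P\otimes\Q\to J/J^2$ under which $\psi^m$ becomes multiplication by $m^d$ in degree $d$. Its image is therefore graded, and so contains all the sums $\sum_{w\in W}(w\lambda)^d$. Hence the map is surjective, and it is bijective by dimension. Thus $P$ is a graded lattice whose degrees are the degrees of $W$. Clearly, $P(\Phi\sqcup\Phi')=P(\Phi)\oplus P(\Phi')$.

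For $m\geqslant1$, put $\theta_m:=\psi^m/m$. It acts in degree $d$ as $m^{d-1}$.

\begin{lemma}\label{ext}
For every module $V$, the elements $\theta_m[V]$, $m\geqslant1$, generate the same group as the elements $[\Lambda^iV]$, $i\geqslant1$. In particular, $\theta_m(P)\subseteq P$.
\end{lemma}

\begin{proof}
Newton's formula, reduced modulo $I^2$, reads
$$\sum_{i\geqslant1}[\Lambda^iV]\,t^i=(1+t)^{\dim V}\sum_{m\geqslant1}(-1)^{m-1}\theta_m[V]\,t^m,$$
and $1+t$ is invertible in $\Z[[t]]$.
\end{proof}

For a semisimple group $G$ with root system $\Phi$, put $P(G):=P(\Phi)$. Recall that $k[G]^\times=k^\times$ and that the torsor $\wt G\to G$ identifies the character group of $C_G$ with $\Pic(G)$; see \cite{FI}.

\begin{lemma}\label{lift}
Let $G$, $G'$ be semisimple groups, and let $f\colon G\times\A^u\to G'\times\A^{u'}$ be a pointed morphism.
\begin{enumerate}[\rm(i)]
\item $f$ has a unique pointed lift $\wt f\colon\wt G\times\A^u\to\wt G'\times\A^{u'}$. This lift is equivariant with respect to the homomorphism $C_G\to C_{G'}$ dual to $f^*\colon\Pic(G')\to\Pic(G)$.
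\item $\wt f$ induces, functorially in $f$, a morphism of graded lattices $\wt f^*\colon P(G')\to P(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Kummer sequence, fppf torsors over $G\times\A^u$ under a finite diagonalizable group scheme $E$ are classified by the homomorphisms from the character group of $E$ to $\Pic(G)$. So each of them is induced from $\wt G\times\A^u$ by a homomorphism $C_G\to E$. Applying this to the pull-back of $\wt G'\times\A^{u'}$ gives an equivariant lift, which becomes pointed after a central translation. Two lifts differ by a morphism from a variety that is reduced and connected to the finite scheme $C_{G'}$, and such a morphism is constant.

(ii) A representation $\rho_V$ of $\wt G$ is an invertible matrix over $k[\wt G]$, so it has a class in $K_1(k[\wt G])$. Levine's theorem \cite{Le} states, in degrees $0$ and $1$, that $K_0(k[\wt G])=\Z$ and that $K_1(k[\wt G])/k^\times$ is freely generated by the classes of the fundamental representations. The class of $\rho_V$ is additive in $V$, and the class of $\rho_{V\otimes V'}$ is that of $(\dim V')\rho_V+(\dim V)\rho_{V'}$. Therefore $[V]\mapsto\rho_V$ defines an identification
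\begin{equation}\label{K1}
P(G)=K_1(k[\wt G])/k^\times=K_1(k[\wt G\times\A^u])/k^\times.
\end{equation}
The second equality is homotopy invariance.

For a commutative ring $A$, the homomorphisms $\GL_N(A)\to K_1(A)$, $g\mapsto\Sym^2g-\Lambda^2g$, are compatible with stabilization. They define a natural endomorphism of $K_1(A)$, which induces $\psi^2$ on \eqref{K1}. So pull-back by $\wt f$ commutes with $\psi^2$, whose eigenspaces give the grading.
\end{proof}

\sect{3.\;Direct summands of the lattices $P(\Phi)$.}
Several degrees of multiplicity one of a graded lattice $M$ are called {\it linked} if they belong to the same summand in every direct decomposition of $M$. A {\it form of degree} $d$ is a linear function on $M\otimes\Q$, with values in some extension field, that vanishes in all other degrees.

\begin{lemma}\label{link}
Let $x_1,\ldots,x_r$ be forms whose degrees are distinct and have multiplicity one in $M$. Suppose that $\sum x_i$ maps $M$ into an additive group $N$ and that, for some $v\in M$, no nonempty proper subsum of $\sum x_i(v)$ lies in $N$. Then these degrees are linked.
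\end{lemma}

\begin{proof}
The value of $\sum x_i$ at the projection of $v$ to a direct summand is the subsum over the degrees belonging to that summand.
\end{proof}

The next lemma adapts the argument of Adams and Atiyah \cite{AA} on the Hopf invariant.

\begin{lemma}\label{hopf}
Let $M$ be a nonzero direct summand of $P(\Phi)_2$.
\begin{enumerate}[\rm(i)]
\item If $M$ has rank one, then its degree is $2$ or $4$.
\item At least one degree of $M$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend scalars in $R$ and $I$ to $\Z_2$. Take $u\in M\setminus2M$ homogeneous of some degree $d\geqslant2$, and lift it to $x\in I$. The projection
$$q\colon I^2\to I^2/I^3=\Sym^2(P_2)\to\Sym^2M$$
commutes with all $\psi^m$. Put $a_m:=q(\psi^mx-m^dx)$. Since $\psi^2x\equiv x^2\pmod{2R}$ and $R/I^2$ is torsion free, $a_2\equiv u^2\not\equiv0\pmod2$. The equality $\psi^m\psi^2x=\psi^2\psi^mx$ gives
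\begin{equation}\label{comm}
(\psi^m-m^d)a_2=(\psi^2-2^d)a_m.
\end{equation}

(i) For $m=3$, this is $3^d(3^d-1)a_2=2^d(2^d-1)a_3$, so $2^d$ divides $3^d-1$. But $v_2(3^d-1)$ equals $1$ for odd $d$ and $v_2(d)+2$ for even $d$. Hence $d=2$ or $4$.

(ii) If all degrees are odd, then $\psi^{-1}$ is the identity on $\Sym^2M$. For $m=-1$, equality \eqref{comm} becomes $2a_2=(\psi^2-2^d)a_{-1}$. The right-hand side is divisible by $4$, because $\psi^2=2\theta_2$ on $M$. This is a contradiction.
\end{proof}

\begin{lemma}\label{clas}
\leavevmode
\begin{enumerate}[\rm(i)]
\item For $\Phi={\sf A}_n,{\sf C}_n,{\sf G}_2$, degrees congruent modulo $\ell-1$ are linked in $P(\Phi)_\ell$.
\item The lattice $\Z_2(4)$ and the lattices $P(\Phi)_2$ for
$$\Phi={\sf A}_n,\quad{\sf B}_n\ (n\geqslant4),\quad{\sf C}_n,\quad{\sf D}_n\ (n\geqslant5),\quad{\sf G}_2$$
are indecomposable and pairwise non-isomorphic.
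\item $P({\sf B}_3)_3$ is indecomposable, and
$$P({\sf B}_3)_2\simeq P({\sf G}_2)_2\oplus\Z_2(4),\qquad P({\sf D}_4)\simeq P({\sf B}_3)\oplus\Z(4).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the standard Weyl module, of dimension $7$ for ${\sf G}_2$, and let $v:=[V]$.

(i) In these types, the exterior powers of $V$ generate the ring $R$. By Lemma \ref{ext}, the elements $\theta_mv$ span $P$. In particular, for each degree $d$ there is a unique form $x_d$ of degree $d$ with $x_d(v)=1$, and $x_d(\theta_mv)=m^{d-1}$. If $d\equiv d'\pmod{\ell-1}$, then $x_d-x_{d'}$ maps $P_\ell$ to $\ell\Z_\ell$, and Lemma \ref{link} applies.

(ii) For ${\sf A}_n$, ${\sf C}_n$, ${\sf G}_2$, indecomposability follows from (i).

{\it Type ${\sf B}_n$.} For the moment, let $n\geqslant3$. Let $S$ be the spin module and $s:=[S]$. The classes $[\Lambda^iV]$, $1\leqslant i<n$, and $s$ form a basis of $P$. The span $L$ of all $\theta_mv$ is generated by the $[\Lambda^iV]$, $1\leqslant i\leqslant n$. From $S^2=\sum_{i=0}^n\Lambda^iV$ we get
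\begin{equation}\label{PL}
P=L+\Z s,\qquad P/L\simeq\Z/2^{n+1}\Z.
\end{equation}
In the standard coordinates $\varepsilon_i$, the characters of $V$ and $S$ become $1+\sum2\cosh\varepsilon_i$ and $2^n\exp\big(\sum\log\cosh(\varepsilon_i/2)\big)$. The power sums of degrees $d=2,4,\ldots,2n$ are basic invariants, so we can again normalize $x_d$ by $x_d(v)=1$. The Taylor series of $\log\cosh$ gives
$$x_d(s)=2^{n-1}(2^d-1)B_d/d,$$
where $B_d$ is the Bernoulli number. By von Staudt's theorem, $v_2(x_d(s))=n-2-v_2(d)$. The first values are
\begin{equation}\label{tab}
\begin{array}{c|ccccc}
d&2&4&6&8&10\\ \hline
2^{5-n}x_d(s)&4&-2&4&-17&124
\end{array}
\end{equation}

As in (i), all degrees $d$ with $x_d(s)\in2\Z_2$ are linked in $P_2$. For $n\geqslant6$, these are all the degrees. For $n=5$, they are all except $8$. For $n=4$, they are $2$ and $6$. In the last two cases, consider respectively
$$2x_8+5x_{10}-7x_4\qquad\mbox{and}\qquad2x_8+5x_6-7x_4.$$
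Their values at $\theta_mv$ are divisible by $8$, and their values at $s$ are $600$ and $0$. Lemma \ref{link} with $N=8\Z_2$ links the three degrees involved. Thus $P({\sf B}_n)_2$ is indecomposable for $n\geqslant4$. Note that the degrees other than $n+1$ have been linked to each other without using a form of degree $n+1$.

{\it Type ${\sf D}_n$, $n\geqslant5$.} The degrees are $2,4,\ldots,2n-2$ and $n$. Restriction of characters gives a morphism $P({\sf D}_n)\to P({\sf B}_{n-1})$ sending $v$ to $v$. Pulling back the forms just used, we see that all degrees other than $n$ are linked in $P({\sf D}_n)_2$. A nontrivial decomposition would therefore have a summand all of whose degrees equal $n$, and hence a summand $\Z_2(n)$. This contradicts Lemma \ref{hopf}(i).

The degrees distinguish all the listed lattices except $P({\sf B}_n)_2$ and $P({\sf C}_n)_2$. Let $\Theta\subseteq\Z_2^n$ be the $\Z_2$-span of the operators $\theta_m$. It is a local ring, since all coordinates of any of its elements are congruent modulo $2$. The $\Theta$-module $P({\sf C}_n)_2$ is cyclic. If $P({\sf B}_n)_2=\Theta v+\Theta s$ were cyclic, then $v$ or $s$ would generate it, by Nakayama's lemma. The first is excluded by \eqref{PL}. The second is excluded because $x_2(s)=2^{n-3}$ is even and $x_2(v)=1$.

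(iii) By \eqref{PL}, $P({\sf B}_3)_3=L_3$. All degrees are even, so the argument of (i) shows that this lattice is indecomposable.

By \eqref{tab}, in type ${\sf B}_3$ we have $(x_2,x_4,x_6)(s)=(1,-\frac12,1)$. So the projection of $P({\sf B}_3)$ to the degrees $2$ and $6$ is the span of the vectors $(m,m^5)$, which is $P({\sf G}_2)$. The kernel of this projection has rank one and contains $v-s$. The form $2x_4$ is integral and takes the value $3$ at $v-s$. Hence the kernel splits off over $\Z_2$.

Let $s_\pm\in P({\sf D}_4)$ be the classes of the half-spin modules. The restriction $P({\sf D}_4)\to P({\sf B}_3)$ is surjective. Its kernel is generated by $\delta:=s_+-s_-$ and has degree $4$. If $\sigma$ is the diagram automorphism interchanging $s_\pm$, then $u-\sigma u=2y(u)\delta$ defines a form $y$ of degree $4$. The form $x_4+y$ is integral at $v$ and $[\Lambda^2V]$, and takes the values $0$ and $-1$ at $s_+$ and $s_-$. It therefore splits off $\Z\delta$.
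\end{proof}

The degrees in the remaining types are
\begin{equation}\label{degs}
\begin{array}{ll}
{\sf F}_4\colon\ 2,6,8,12;&{\sf E}_7\colon\ 2,6,8,10,12,14,18;\\
{\sf E}_6\colon\ 2,5,6,8,9,12;\quad&{\sf E}_8\colon\ 2,8,12,14,18,20,24,30.
\end{array}
\end{equation}

\begin{lemma}\label{exc}
Let $\Phi$ be one of these four types, and let $d$ be a degree such that $\ell:=d-1$ is prime. Then $2$ and $d$ are linked in $P(\Phi)$.
\end{lemma}

\begin{proof}
Let ${\sf Y}$ be the coroot lattice and $\kappa(y,y'):=\sum_{\alpha\in\Phi}\alpha(y)\alpha(y')$. For ${\sf F}_4$, ${\sf E}_6$, ${\sf E}_7$, ${\sf E}_8$, this is respectively $18$, $24$, $36$, $60$ times an integral form of discriminant $4$, $3$, $2$, $1$. In view of \eqref{degs}, $\kappa$ is nondegenerate modulo $\ell$. For $V=\sum m_\lambda e^\lambda\in R$, the equality
$$\textstyle\sum m_\lambda\lambda(y)\lambda(y')=x([V])\,\kappa(y,y')$$
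therefore defines a form $x$ of degree $2$ with $\ell$-integral values on $P$. It equals $1$ on the class of the adjoint module.

Let $\mathcal O$ be the unramified quadratic extension of $\Z_\ell$, with conjugation $a\mapsto\bar a$. It contains a primitive $d$th root of unity $\zeta$, and $\bar\zeta=\zeta^{-1}$. As $d$ is a degree, some $w\in W$ has the eigenvalue $\zeta$; see \cite[Thm.\;3.4]{Sp}. Raising $w$ to a power $\ell^{2j}$, we may assume that its order is prime to $\ell$. Then the eigenmodules of $w$ in ${\sf Y}\otimes\mathcal O$ for $\zeta$ and $\zeta^{-1}$ are direct summands. They are interchanged by conjugation and perfectly paired by $\kappa$. A nonzero nondegenerate Hermitian space over $\mathbb F_{\ell^2}$ has a non-isotropic vector, so there is $y$ with $wy=\zeta y$ and $\kappa(y,\bar y)\in\mathcal O^\times$.

Every homogeneous invariant $h$ of degree $j$, $0<j<d$, vanishes at $y$, because $h(y)=h(wy)=\zeta^jh(y)$. Hence $x'([V]):=\sum m_\lambda\lambda(y)^d$ is a well-defined form of degree $d$. Since $\lambda(y)^\ell\equiv\lambda(\bar y)\pmod{\ell\mathcal O}$, the function $x'-\kappa(y,\bar y)x$ maps $P$ to $\ell\mathcal O$. Now apply Lemma \ref{link} to the class of the adjoint module.
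\end{proof}

\begin{theorem}\label{latt}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $\Phi$ is irreducible and not of type ${\sf D}_4$, then $P(\Phi)$ is indecomposable.
\item For arbitrary $\Phi$ and $\Phi'$, if $P(\Phi)\simeq P(\Phi')$, then $\Phi\simeq\Phi'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{clas}, only the types \eqref{degs} remain. Lemma \ref{exc} links every degree to $2$, except $5$ and $9$ in ${\sf E}_6$ and $10$ in ${\sf E}_7$. By Lemma \ref{hopf}, no nonzero summand has only these degrees.

(ii) Decompose $P(\Phi)_2$ into indecomposable lattices. Let $b_d$ be the total multiplicity of the degree $d$ in those summands that do not have the degree $4$. For $d\geqslant9$, the classical components and ${\sf G}_2$ contribute nothing to $b_d$, by Lemma \ref{clas}. Let $f_4,e_6,e_7,e_8$ be the numbers of components of the types \eqref{degs}. Then
$$b_{30}=e_8,\quad b_{14}=e_7+e_8,\quad b_9=e_6,\quad b_{12}=f_4+e_6+e_7+e_8.$$
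So these numbers are the same for $\Phi$ and $\Phi'$. By the Krull--Schmidt theorem, we may cancel the corresponding summands over $\Z_2$ and over $\Z_3$.

Lemma \ref{clas}(ii),(iii) now shows that every type other than ${\sf G}_2$, ${\sf B}_3$, ${\sf D}_4$ occurs equally often in $\Phi$ and $\Phi'$. Let $a,b,c$ be the multiplicities of these three types. Counting the summands $P({\sf G}_2)_2$ and $\Z_2(4)$ determines $a+b+c$ and $b+2c$. After all other types are cancelled over $\Z_3$, the number of summands $\Z_3(4)$ is $c$. Thus $a,b,c$ are determined too.
\end{proof}

\sect{4.\;The root system as an invariant of the variety.}
For a connected algebraic group $G$, let $G_{\rm aff}$ be its largest connected affine normal subgroup. Let $u(G)$ be the dimension of the unipotent radical of $G_{\rm aff}$. For the quotient of $G_{\rm aff}$ by this radical, let $t(G)$ be the dimension of its center and $D(G)$ its derived group. The root system of $G$ is, by definition, that of $D(G)$.

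\begin{theorem}\label{root}
Let $G$ and $G'$ be connected algebraic groups.
\begin{enumerate}[\rm(i)]
\item If $G\approx G'$, then their root systems are isomorphic, and
$$u(G)=u(G'),\quad t(G)=t(G'),\quad C_{D(G)}\simeq C_{D(G')}.$$
\item If both groups are reductive, then $G\approx G'$ if and only if $t(G)=t(G')$ and $D(G)\approx D(G')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a pointed isomorphism of varieties $G\to G'$. The variety $G_{\rm aff}$ is rational, so its morphism to the abelian variety $G'/G'_{\rm aff}$ is constant. By symmetry, $G_{\rm aff}$ is mapped isomorphically onto $G'_{\rm aff}$.

A torsor under a connected unipotent group over an affine variety is trivial, and the variety of such a group is an affine space. The variety of a reductive group is the product of its derived group and a torus by \cite[Thm.\;1]{P}, which holds in every characteristic. Hence
$$G_{\rm aff}\approx D(G)\times\A^{u(G)}\times\Gm^{t(G)}.$$
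Every morphism from the product of the first two factors to a torus is constant. So our isomorphism restricts to a pointed isomorphism
$$D(G)\times\A^{u(G)}\to D(G')\times\A^{u(G')},$$
and $t(G)=t(G')$ by dimension. This proves (ii).

By Lemma \ref{lift}, $C_{D(G)}\simeq C_{D(G')}$ and $P(D(G))\simeq P(D(G'))$. Theorem \ref{latt}(ii) shows that the root systems are isomorphic. Comparing dimensions gives $u(G)=u(G')$.
\end{proof}

In particular, a group with the variety $\Gm^t\times\A^u$ is solvable in every characteristic. This was also asked in \cite[Sect.\;9, Question 3]{P}.

\sect{5.\;Direct factors.}
Let $Q$ be the variety of octonions of norm $1$ over $k$. It is the smooth seven-dimensional quadric $\sum_{i=1}^4x_iy_i=1$. Put $\overline Q:=Q/\mu_2$, where $\mu_2$ acts by scalars. For octonions in arbitrary characteristic, see \cite[Sect.\;2]{AHW}.

\begin{lemma}\label{oct}
There are isomorphisms of varieties
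\begin{gather*}
\Spin_8\approx Q\times\Spin_7,\qquad\PSO_8\approx\overline Q\times\SO_7,\\
\SO_8\approx Q\times\SO_7\approx\overline Q\times\Spin_7.
\end{gather*}
\end{lemma}

\begin{proof}
Left multiplication $L_x$ by $x\in Q$ preserves the norm, and lies in $\SO_8$ because $Q$ is connected. The map $x\mapsto L_x$ is a section of the orbit map $g\mapsto g(1)$. So, if $H$ is the scheme-theoretic stabilizer of $1$, then
$$Q\times H\to\SO_8,\qquad(x,h)\mapsto L_xh,$$
is an isomorphism.

It follows that $H$ is smooth and connected. It is reductive because $\SO_8/H=Q$ is affine. Choose a hyperbolic basis $e_i,f_i$ with $1=e_4+f_4$. The Lie algebra of $H$ is $\Lambda^2(1^\perp)$. Its nonzero weights for the three-dimensional diagonal torus fixing $e_4,f_4$ are $\pm\varepsilon_i\pm\varepsilon_j$ and $\pm\varepsilon_i$. Thus $H\simeq\SO_7$, in characteristic $2$ as well.

The scalars $\mu_2\subset\SO_8$ act on $Q\times H$ through the first factor, which gives the formula for $\PSO_8$.

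By the proof of Lemma \ref{lift}(i), the only nontrivial $\mu_2$-torsor over $\SO_8$ is $\Spin_8$. The three nontrivial $\mu_2$-torsors over $\PSO_8$ are the groups intermediate between $\Spin_8$ and $\PSO_8$, and by triality all three are isomorphic to $\SO_8$. Apply this to the nontrivial torsors $Q\times\Spin_7\to Q\times\SO_7$ and $\overline Q\times\Spin_7\to\overline Q\times\SO_7$.
\end{proof}

\begin{lemma}\label{fact}
Let $G$ be semisimple and $G\approx X\times Y$. Then $P(G)$ has a direct summand whose degrees $d_1,\ldots,d_r$ satisfy
$$\dim X=\textstyle\sum_{i=1}^r(2d_i-1).$$
\end{lemma}

\begin{proof}
We use \'etale cohomology with coefficients in $\Q_\ell$, where $\ell\neq{\rm char}(k)$. Pulling back the stable primitive generators of $H^*(\GL_N)$ gives natural homomorphisms $c_d\colon K_1(k[Z])\to H^{2d-1}(Z)$ for affine varieties $Z$.

Borel's transgression theorem holds in every characteristic; see \cite[Sommes trig., 8.2]{De} and \cite{FP}. It says that $H^*(\wt G)$ is the exterior algebra on its primitive part. It also identifies this part with $(J/J^2)\otimes\Q_\ell$, compatibly with group homomorphisms, the degree $d$ corresponding to the cohomological degree $2d-1$. In particular, $c_d[V]$ corresponds to the $d$th elementary symmetric function of the weights of $V$. Modulo $J^2$, this is $(-1)^{d-1}/d$ times their $d$th power sum. So the maps $c_d$ give an identification
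$$H^*(\wt G)=\Lambda\big(P(G)\otimes\Q_\ell\big),$$
compatible with all endomorphisms of the variety $\wt G$.

Moreover, $H^*(G)=H^*(\wt G)$. Indeed, $\wt G\to G$ is composed of a universal homeomorphism and a Galois covering whose group acts by translations, hence trivially on cohomology.

Let $(x_0,y_0)$ be the unit element of $G$ and $f(x,y):=(x,y_0)$. By Lemma \ref{lift}, $\wt f^*$ is an idempotent endomorphism of $P(G)$. If $M$ is its image, then
$$H^*(X)\simeq f^*H^*(G)=\Lambda(M\otimes\Q_\ell).$$
The top degree of this algebra is the sum of $2d-1$ over the degrees of $M$.

The same sum for $P(G)$ is $\dim G$, so $H^{\dim G}(G)\neq0$. The varieties $X$ and $Y$ are affine, so their cohomology vanishes above their dimensions. By the K\"unneth formula, the top degree of $H^*(X)$ is $\dim X$.
\end{proof}

\begin{theorem}\label{gord}
For a simple group $G$, the following are equivalent:
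\begin{enumerate}[\rm(a)]
\item the variety of $G$ is a product of two varieties of positive dimension;
\item $G$ has type ${\sf D}_4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{oct} gives (b)$\Rightarrow$(a). If (a) holds, the summand in Lemma \ref{fact} is nonzero and proper, so (b) follows from Theorem \ref{latt}(i).
\end{proof}

\begin{theorem}\label{dims}
A positive integer is the dimension of a direct factor of the variety of some semisimple group if and only if it differs from $1$, $2$, $4$, and $5$.
\end{theorem}

\begin{proof}
In Lemma \ref{fact}, all $d_i$ are at least $2$, and one of them is even by Lemma \ref{hopf}(ii). This excludes $1,2,4,5$. The varieties $\SL_2$, $Q$, $\SL_3$ are factors of dimensions $3,7,8$, and their products give all the other values.
\end{proof}

\sect{6.\;Homogeneous matrices.}
To distinguish groups with the same root system, we relate $P(G)$ to the center. Let $G$ be semisimple and simply connected, and let $\mu\simeq\mu_\ell$ be a central subgroup scheme. Its action by translations gives a grading $A:=k[G]=\bigoplus_{j\in\Z/\ell\Z}A_j$. A matrix is {\it homogeneous of weight} $j$ if its entries lie in $A_j$.

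Let $\nu=\nu(\mu)$ be the greatest common divisor of the dimensions of the modules on which $\mu$ acts by a nontrivial character. It suffices to take fundamental Weyl modules here, because they generate the ring $R$.

Merkurjev's theorem \cite{Me} gives $K_0(G/\mu)=R(\mu)\otimes_R\Z$, where $R(\mu)$ is the representation ring of $\mu$; see also \cite{Za}. Let $\xi$ be the class of the invertible $A_0$-module $A_1$. Then this reads
\begin{equation}\label{K0}
K_0(A_0)=\Z[\xi]/\big(\xi^\ell-1,\ \nu(\xi-1)\big).
\end{equation}

\begin{lemma}\label{tau}
There is a nonzero homomorphism $\tau_\mu\colon P(G)\to\Z/\ell\Z$ with the following property. Let $g\in\GL_N(A)$ be homogeneous of weight $j$, and regard it as an element of $P(G)$ by \eqref{K1}. If $j=0$, then $\tau_\mu(g)=0$. If $j\neq0$, then
$$\nu\mbox{ divides }N\qquad\mbox{and}\qquad\tau_\mu(g)=jN/\nu.$$
\end{lemma}

\begin{proof}
The algebra $B:=\bigoplus_{j\in\Z}A_jt^j$ is the coordinate algebra of the reductive group $(G\times\Gm)/\mu$, where $\mu$ is embedded antidiagonally. The derived group $G$ of this group is the kernel of the character $t^\ell$. By \cite[Thm.\;1]{P}, $B$ is a Laurent polynomial ring in $t^\ell$ over a copy of $A$. Since $K_0(A)=\Z$, the fundamental theorem of $K$-theory \cite{Ba} shows that the map $K_1(B)\to K_1(A)$ induced by $t\mapsto1$ is surjective, with kernel generated by $t^\ell$.

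The spectrum of $B^+:=\bigoplus_{j\geqslant0}A_jt^j$ is a line bundle over $G/\mu$, and ${\rm Spec}\,B$ is the complement of its zero section. Consider the boundary map $\partial\colon K_1(B)\to K_0(A_0)$ of the localization sequence. It sends a matrix over $B^+$ that is invertible over $B$ to the class of its cokernel.

Take $0\leqslant j<\ell$. As $g^{-1}$ has weight $-j$, the image of $gt^j$ on $(B^+)^N$ is $\bigoplus_{i\geqslant j}(A_it^i)^N$. Therefore
$$\partial(gt^j)=N(1+\xi+\cdots+\xi^{j-1}),\qquad\partial(t^\ell)=1+\xi+\cdots+\xi^{\ell-1}.$$
Substitute for $\xi$ a primitive complex $\ell$th root of unity $\zeta$. By \eqref{K0}, $\partial$ then induces a homomorphism
$$P(G)=K_1(A)/k^\times\to\Z[\zeta]/\big(\nu(\zeta-1)\big).$$
It sends $g$ to $0$ if $j=0$.

If $j\neq0$, then $g$ gives an isomorphism $A_0^N\simeq A_j^N$. So $N(\zeta^j-1)$ is divisible by $\nu(\zeta-1)$ in $\Z[\zeta]$, whence $\nu$ divides $N$. The image of $g$ is then $jN$.

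The group $P(G)$ is generated by homogeneous matrices $\rho_V$. Its image thus lies in the subgroup generated by $\nu$, which has order $\ell$. Dividing by $\nu$ defines $\tau_\mu$. It is nonzero by the definition of $\nu$.
\end{proof}

Applying the formula for $\tau_\mu$ to the virtual modules $\psi^mV$, we get
\begin{equation}\label{taupsi}
\tau_\mu\circ\psi^m=m\,\tau_\mu\quad\mbox{for $m$ prime to $\ell$.}
\end{equation}

We shall need the following values of $\nu$ for $\mu\simeq\mu_2$. Here $m\geqslant3$.
\begin{equation}\label{nu}
\begin{array}{c|ccccc}
G/\mu&{\rm PGL}_2&\SO_7&{\sf E}_7^{\rm ad}&\SO_{4m}&\SSpin_{4m}\\ \hline
\nu&2&8&8&2^{2m-1}&2^{v_2(4m)}
\end{array}
\end{equation}
For ${\sf E}_7$, the relevant fundamental modules have dimensions $56$, $912$, $27664$. For the orthogonal groups, they are the spin or half-spin modules. For $\SSpin_{4m}$, they are one half-spin module and the odd exterior powers of the standard module. Note that $2^{2m-1}>4m$.

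\sect{7.\;The case of products of simple groups.}
We begin with a reduction, which uses the construction of \cite[Sect.\;6]{P} supplemented by diagram automorphisms.

\begin{theorem}\label{isot}
The variety of an isotypic semisimple group is isomorphic to that of a direct product of simple groups.
\end{theorem}

\begin{proof}
Write the group as $H^n/C$, where $H$ is simple and simply connected with center $Z$. Consider the following automorphisms of the variety $H^n$: permuting coordinates, inverting a coordinate, multiplying one coordinate by another, and applying an automorphism of $H$ to one coordinate. Any composition $\varphi$ of them restricts to a group automorphism of $Z^n$ and satisfies $\varphi(zg)=\varphi(z)\varphi(g)$ for $z\in Z^n$. Hence $H^n/C\approx H^n/\varphi(C)$.

Let $Z^*$ be the character group of $Z$, and let $U\subseteq(Z^*)^n$ be the annihilator of $C$. It suffices to transform $U$ into a direct sum of subgroups of the $n$ factors. If $Z^*$ is cyclic, the Smith normal form does this, since all elements of $\GL_n(\Z)$ are realized.

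Otherwise, $H$ has type ${\sf D}_{2m}$. Then $Z^*$ is a free module of rank one over the local ring $E:=\mathbb F_2[\sigma]$, where $\sigma$ is a diagram involution. Our transformations realize all of $\GL_n(E)$. Put $\eta:=1+\sigma$, so that $\eta^2=0$. In $E^n/\eta E^n$, consider the image $U_1$ of $U$ and the subspace $U_0:=\{x\mid\eta x\in U\}$. Choose a basis containing a basis of each of $U_0$ and $U_1$. Lift it to a basis $b_1,\ldots,b_n$ of $E^n$, lifting the vectors of $U_1$ to vectors of $U$. Then $U=\bigoplus(U\cap Eb_i)$, as required.
\end{proof}

\begin{theorem}\label{class}
Let $G$ and $G'$ be direct products of simple groups. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $G\approx G'$;
\item up to isomorphism of groups, $G'$ is obtained from $G$ by finitely many replacements of a pair of factors according to the rules
\begin{align}
(\SL_n/\mu_a)\times(\SL_n/\mu_b)&\leftrightarrow(\SL_n/\mu_{\gcd(a,b)})\times(\SL_n/\mu_{{\rm lcm}(a,b)}),\label{r1}\\
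\SO_7\times\Spin_8&\leftrightarrow\Spin_7\times\SO_8,\label{r2}\\
\SO_7\times\SO_8&\leftrightarrow\Spin_7\times\PSO_8,\label{r3}\\
\SO_8\times\SO_8&\leftrightarrow\Spin_8\times\PSO_8,\label{r4}
\end{align}
where $a$ and $b$ divide $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a): The sublattices $a\Z\oplus b\Z$ and $\gcd(a,b)\Z\oplus{\rm lcm}(a,b)\Z$ of $\Z^2$ lie in one $\GL_2(\Z)$-orbit. So \eqref{r1} preserves the variety, by the proof of Theorem \ref{isot}. The other three rules preserve it by Lemma \ref{oct}.

(a)$\Rightarrow$(b): We proceed in four steps.

\vskip 1mm
{\it Step $1$: reduction.} For a simple group $H$, let $H(\ell)$ be the quotient of $\wt H$ by the $\ell$-primary part of $C_H$. The following data determine $G$ up to the replacements:
\begin{enumerate}[\rm(1)]
\item the root system;
\item for every $\ell$, the list, with multiplicities, of the groups $H(\ell)$, where $H$ runs over the factors not of type ${\sf B}_3$ or ${\sf D}_4$;
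\item the product of the orders of $C_H$ over the factors of types ${\sf B}_3$ and ${\sf D}_4$.
\end{enumerate}
Indeed, \eqref{r1} brings the factors of type ${\sf A}_{n-1}$ to the form $\SL_n/\mu_{a_i}$ with $a_1\mid a_2\mid\cdots$, and (2) determines this form. In the other types, the order of the center is a prime power. For ${\sf B}_3$ and ${\sf D}_4$, apply \eqref{r2} and \eqref{r3} from left to right as long as possible, and then do the same with \eqref{r4}. Afterwards, at most one factor is $\SO_8$, and $\SO_7$ occurs only if all factors of type ${\sf D}_4$ are adjoint. Such a product is determined by (1) and (3).

The variety determines (1) by Theorem \ref{root}. To recover (2) and (3), multiply $G$ and $G'$ by the same large power of $\Spin_7$. Then use \eqref{r2} and \eqref{r3} to make all factors of type ${\sf D}_4$ simply connected. It now suffices to prove the following for products of this kind and for a fixed $\ell$: the variety determines the list of the groups $H(\ell)$, where $H$ runs over the factors with $\Pic(H)_\ell\neq0$. From now on, $H$ is a simple group, not of type ${\sf D}_4$, with $\Pic(H)_\ell\neq0$.

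\vskip 1mm
{\it Step $2$: an additive category.} For a semisimple group $G$, put
$$F(G):=\Pic(G)_\ell\oplus P(G)_\ell.$$
A pointed morphism $f\colon G\to G'$ induces a map $F(f):=f^*\oplus\wt f^*$ from $F(G')$ to $F(G)$. The lift of a pointwise product $f_1f_2$ is $\wt f_1\wt f_2$, and
$$\rho_V\circ(\wt f_1\wt f_2)=(\rho_V\circ\wt f_1)(\rho_V\circ\wt f_2).$$
By Lemma \ref{lift}, it follows that $F(f_1f_2)=F(f_1)+F(f_2)$. So the maps $F(f)$ form an additive group. Call their $\Z_\ell$-linear combinations {\it admissible}. Every admissible map is congruent modulo $\ell$ to some $F(f)$.

The images of admissible idempotents, with admissible maps between them, form a category to which the Krull--Schmidt theorem applies. In it, $F(G\times G')=F(G)\oplus F(G')$. Each object has a finite part and a lattice part. Call an indecomposable object {\it marked} if its finite part is nonzero.

We shall show that a decomposition of $F(H)$ has exactly one marked summand $M(H)$, and that $M(H)$ determines $H(\ell)$. The uniqueness of the decomposition of $F(G)$ will then complete the proof.

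We use the following consequence of Lemma \ref{tau}. Let $f\colon H\to H$ be pointed, and let $C_H$ act on an $\wt H$-module $V$ by a character whose class in $\Pic(H)/\ell$ is fixed by $f^*$. Then, for every subgroup $\mu\simeq\mu_\ell$ of $C_H$, the matrices $\rho_V\circ\wt f$ and $\rho_V$ have the same size and weight. Hence
\begin{equation}\label{inv}
\tau_\mu(\wt f^*[V])=\tau_\mu([V]).
\end{equation}

\vskip 1mm
{\it Step $3$: the marked summand.} Suppose that $\Pic(H)_\ell$ is cyclic. Then there is exactly one marked summand, and its finite part is $\Pic(H)_\ell$. Let $\pi$ be the projection of $P(H)_\ell$ to its lattice part, and let $\mu$ be the subgroup of order $\ell$ in $C_H$. Choose $f$ with $F(f)\equiv{\rm id}\oplus\pi\pmod\ell$. Then \eqref{inv} gives
\begin{equation}\label{pi}
\tau_\mu\circ\pi=\tau_\mu\neq0.
\end{equation}

If $\Pic(H)_\ell$ is not cyclic, then $\ell=2$ and $H=\PSO_{4m}$ with $m\geqslant3$. We claim that $F(H)$ is indecomposable. Otherwise, since $P(H)_2$ is indecomposable, there is an admissible idempotent $\alpha\oplus0$ with $\alpha\neq0$. It fixes a nontrivial character of $C_H$. This is the central character of a module $V$ that is either standard or half-spin. By \eqref{inv}, $\tau_\mu([V])=0$ for every $\mu$. But by \eqref{nu}, $\tau_\mu([V])\neq0$ when $V$ is standard and $\wt H/\mu=\SSpin_{4m}$, and also when $V$ is half-spin and $\wt H/\mu=\SO_{4m}$. This proves the claim.

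\vskip 1mm
{\it Step $4$: recovering $H(\ell)$.} The finite part of $M(H)$ gives the order of $C_{H(\ell)}$. This order and the type of $H$ determine $H(\ell)$, except for the pair $\SO_{4m}$, $\SSpin_{4m}$.

Let $\ell$ be odd. Then either $H$ has type ${\sf A}_{n-1}$ with $\ell\mid n$, or $\ell=3$ and $H$ has type ${\sf E}_6$. Take for $m$ in \eqref{taupsi} a primitive root modulo $\ell$. By \eqref{pi}, $m$ is an eigenvalue of $\psi^m$ on the reduction modulo $\ell$ of the lattice part of $M(H)$. So this part has a degree $d\equiv1\pmod{\ell-1}$.

In type ${\sf A}_{n-1}$, Lemma \ref{clas}(i) shows that it has all such degrees $d$ with $2\leqslant d\leqslant n$, among them $\ell$. Their number $\lfloor(n-1)/(\ell-1)\rfloor$ determines the multiple $n$ of $\ell$. Type ${\sf E}_6$ is recognized by the absence of the degree $3$.

Let $\ell=2$. If $H$ is not of type ${\sf B}_3$ or ${\sf E}_7$, then Step 3 and Lemma \ref{clas}(ii) show that the lattice part of $M(H)$ is all of $P(H)_2$. By the same lemma, these lattices distinguish the types in question. All of them except $P({\sf A}_1)_2$ have the degree $4$.

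If $H=\SO_7$, the element $v-s$ from the proof of Lemma \ref{clas}(iii) has degree $4$, and $\tau_\mu(v-s)\neq0$. By \eqref{pi}, the lattice part of $M(H)$ has the degree $4$. It is therefore isomorphic to $\Z_2(4)$ or to $P({\sf G}_2)_2\oplus\Z_2(4)$, and differs from all the preceding lattices. If $H={\sf E}_7^{\rm ad}$, the lattice part does not have the degree $4$.

It remains to exclude $M(H)\simeq M(H')$ for the pairs ${\rm PGL}_2$, ${\sf E}_7^{\rm ad}$ and $\SO_{4m}$, $\SSpin_{4m}$. Such an isomorphism would give pointed morphisms $H\to H'$ and $H'\to H$ that are nonzero on the Picard groups, which have order $2$. Their lifts pull matrices of weight $1$ back to matrices of weight $1$. By Lemma \ref{tau}, the numbers $\nu$ of $H$ and $H'$ would divide each other. This contradicts \eqref{nu}.
\end{proof}

For example, ${\rm PGL}_2\times\SL_6\not\approx\SL_2\times(\SL_6/\mu_2)$, although the root systems and the Picard groups agree. For isotypic groups, Theorems \ref{root}, \ref{isot}, and \ref{class} give a simpler answer.

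\begin{cornonumber}
Let $G$ and $G'$ be isotypic groups with the same root system, whose components are not of type ${\sf D}_{2m}$ with $m\geqslant3$. Then $G\approx G'$ if and only if $C_G\simeq C_{G'}$.
\end{cornonumber}

\begin{theorem}\label{rigid}
Let $G$ be a reductive group.
\begin{enumerate}[\rm(i)]
\item Every algebraic group $G'$ with $G'\approx G$ is reductive and has the same root system and rank as $G$. There are finitely many such $G'$ up to isomorphism.
\item If $G$ is simple, or is semisimple and either simply connected or adjoint, then every such $G'$ is isomorphic to $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The group $G'$ is connected and affine, so the first claim follows from Theorem \ref{root}. The second follows because, in any characteristic, there are finitely many reductive groups of a given rank \cite[Sect.\;10]{P}.

(ii) By Theorem \ref{root}, $G'$ is semisimple, $\wt G'\simeq\wt G$, and $C_{G'}\simeq C_G$. This settles the simply connected and adjoint cases. If $G$ is simple, then so is $G'$, and Theorem \ref{class} applies with no replacement available.
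\end{proof}

\sect{8.\;An example and a question.}
When a central subgroup is embedded diagonally in factors of different types, the classification involves the cancellation problem for vector bundles.

\begin{theorem}\label{canc}
Let $\ell$ divide $a$ and $b$, and let $\mathcal L$ be the line bundle on $\SL_a/\mu_\ell$ given by the functions of weight $1$. Embed $\mu_\ell$ diagonally in $\SL_a\times\SL_b$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $(\SL_a\times\SL_b)/\mu_\ell\approx(\SL_a/\mu_\ell)\times\SL_b$;
\item the bundle $\mathcal L^{\oplus b}$ is trivial.
\end{enumerate}
If $b\geqslant a^2$, they hold if and only if the largest power of $\ell$ dividing $a$ also divides $b$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): The matrices $(g,h)\mapsto h^j$ show that on $(\SL_a\times\SL_b)/\mu_\ell$ the sum of $b$ copies of any line bundle is trivial. Transfer this property by (a), and restrict to the factor $\SL_a/\mu_\ell$.

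(b)$\Rightarrow$(a): A trivialization is a morphism $\gamma\colon\SL_a\to\GL_b$ of weight $1$. Its determinant is constant, and we may take it to be $1$. The map $(g,h)\mapsto(g,\gamma(g)^{-1}h)$ descends to the required isomorphism.

By \eqref{K0}, $\mathcal L^{\oplus b}$ is stably trivial exactly when $b$ is divisible by $\nu=\gcd\{\binom ai\mid\ell\nmid i\}$. This number is the largest power of $\ell$ dividing $a$. If $b>\dim\SL_a=a^2-1$, stable triviality implies triviality by Bass's cancellation theorem \cite{Ba}.
\end{proof}

For instance, $(\SL_{10}\times\SL_{102})/\mu_2\approx(\SL_{10}/\mu_2)\times\SL_{102}$. Yet over $\mathbb C$ no homomorphism $\SL_{10}\to\SL_{102}$ sends $-1$ to $-1$.

A classification of the varieties of all reductive groups would thus have to answer the following question, which we leave open: for which $b<a^2$ is the bundle $\mathcal L^{\oplus b}$ trivial?

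\end{document}
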